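# A classification of the exact third-order laws of incompressible flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novack proved that three spherical averages of cubed velocity increments converge to multiples of the Duchon–Robert dissipation for $L^3$ weak solutions of the Euler and Navier–Stokes equations. These are the 4/3, 4/5 and 4/15 laws. We determine all laws of this kind, allowing any compactly supported finite measure on the separations and any continuous nonlinearity homogeneous of degree three. A law holds if and only if the nonlinearity is a cubic polynomial whose Fourier symbol is odd under a certain reflection. Every other kernel fails on an explicit Onsager-critical Euler flow. In particular, the angle average in the 4/5 law cannot be replaced by any anisotropic average. Novack's laws span all laws supported on a sphere exactly when the dimension is two or three.

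## 1. Introduction

### 1.1 Setting and known results

Let $d\ge2$ and $\nu\ge0$, and consider
$$\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=\nu\Delta u+f,\qquad \operatorname{div}u=0\tag{1}$$
on an open subset of $\mathbb R\times\mathbb R^d$. A *weak solution* is a distributional solution such that:

- $u\in L^3_{\rm loc}$ and $p\in L^{3/2}_{\rm loc}$;
- $\nabla u\in L^2_{\rm loc}$ if $\nu>0$;
- either $f\in L^{3/2}_{\rm loc}$, or locally $f\in L^1_tL^2_x$ and $u\in L^\infty_tL^2_x$.

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, the condition on $p$ follows from the Calderón–Zygmund inequality once the gradient part of $f$ is absorbed into the pressure. The Duchon–Robert distribution is
$$D[u]=-(\partial_t-\nu\Delta)\tfrac{|u|^2}2-\operatorname{div}\Big(\big(\tfrac{|u|^2}2+p\big)u\Big)+f\cdot u-\nu|\nabla u|^2 .$$
Write $\delta_hu(t,x)=u(t,x+h)-u(t,x)$.

Duchon and Robert [DR] proved that $\frac1{4\ell}\int\nabla\varphi(y)\cdot\delta_{\ell y}u\,|\delta_{\ell y}u|^2\,dy\to D[u]$ for every smooth even mollifier $\varphi$. Eyink [Ey] gave longitudinal and transverse analogues for radial mollifiers. Both papers deduced laws for spherical averages, assuming that the limits exist.

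Novack [No, Theorem 1] removed that assumption. For solutions on $\mathbb T^d$ with $u\in L^3_{t,x}\cap C_tL^2_x$, he proved that the averages over $y\in\mathbb S^{d-1}$ of $\ell^{-1}E(y,\delta_{\ell y}u)$, where
$$E(y,v)=(y\cdot v)|v|^2,\qquad (y\cdot v)^3,\qquad (y\cdot v)\big(|v|^2-(y\cdot v)^2\big),\tag{2}$$
converge in distributions to $-\frac4dD[u]$, $-\frac{12}{d(d+2)}D[u]$ and $-\frac{4(d-1)}{d(d+2)}D[u]$ respectively.

Quantitative energy balances and finite-viscosity forms of the classical laws were subsequently given by De Rosa, Drivas, Inversi and Isett [DDII] and by Drivas [Dr, §4]. Earlier angle-averaged laws for Navier–Stokes are in [NT, BCPW, HPZZ]. De Rosa and Inversi [DI] exploit non-radial scalar mollifiers in the Duchon–Robert formula.

These results treat particular families of kernels. I know of no earlier result that determines which kernels give a law, or that proves the angle average necessary for weak solutions.

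### 1.2 The main theorem

Let $\mathbb B$ be the closed unit ball. A **kernel** is a finite positive Borel measure $\mu$ on $\mathbb B$ together with a real Borel function $F(y,v)$, continuous in $v\in\mathbb R^d$, such that
$$F(y,sv)=s^3F(y,v)\quad(s\ge0),\qquad |F(y,v)|\le C|v|^3 .$$
We do not assume that $F$ is polynomial in $v$. Set
$$\Pi_\ell[u](t,x)=\frac1\ell\int F\big(y,\delta_{\ell y}u(t,x)\big)\,d\mu(y).$$
The homogeneity gives $\Pi_\ell[u]$ the physical dimension of $D[u]$. We write $\omega_q(g,\ell)=\sup_{|h|\le\ell}\|\delta_hg\|_{L^q_{t,x}}$, with the norm taken near the support of the test function when working locally.

**Normalization.** We always assume that $\mu(\{0\})=0$, that $\mu$ is even, and that $F(-y,-v)=F(y,v)$. This loses nothing. An atom at $0$ does not contribute to $\Pi_\ell$. We can make $\mu$ even by adding its reflection and absorbing a bounded density into $F$. Replacing $F$ by $\frac12(F(y,v)+F(-y,-v))$ then amounts to replacing a test function $\phi(t,x)$ by $\frac12(\phi(t,x)+\phi(t,x+\ell y))$. This changes $\langle\Pi_\ell[u],\phi\rangle$ by $O(\omega_3(u,\ell)^3)$, which affects none of the limits or estimates below.

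The **symbol** of the kernel is
$$m(\xi,v)=\int e^{-i\xi\cdot y}F(y,v)\,d\mu(y).$$
For $\xi\neq0$, let $R_\xi$ be the reflection across $\xi^\perp$.

**Definition.** A kernel is *cubic* if $F(y,\cdot)$ is a homogeneous cubic polynomial for $\mu$-a.e. $y$. It is *admissible* if it is cubic and
$$m(\xi,R_\xi v)=-m(\xi,v)\qquad\text{for all }\xi\ne0\text{ and all }v.\tag{3}$$

**Theorem 1.** Let $d\ge2$ and let $(F,\mu)$ be a kernel.

**(A)** Suppose that the kernel is admissible, and put $c=-4\int y_1F(y,e_1)\,d\mu(y)$. Then every weak solution of (1), on any open set, satisfies
$$\Pi_\ell[u]\longrightarrow c\,D[u]\quad\text{in distributions as }\ell\to0 .$$
Suppose further that the domain is $(0,T)\times\mathbb T^d$, that $\nu\le1$ and $u\in L^3$, and that $f\in L^{3/2}$ is divergence free. Put $\varepsilon=\nu\|\nabla u\|_{L^2}^2$, with $\varepsilon=0$ if $\nu=0$. Then for $0<\ell\le1$,
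$$\big|\langle\Pi_\ell[u]-c(D[u]+\nu|\nabla u|^2),\phi\rangle\big|\le C\Big(\ell^2+\omega_3(u,\ell)^2+\omega_3(u,\ell)\,\omega_{3/2}(f,\ell)+\varepsilon\ell+\sqrt{\varepsilon\nu}\,\frac{\omega_2(u,\ell)}{\ell}\Big).\tag{4}$$
Here $C$ depends only on the kernel, $T$, the test function $\phi$, and upper bounds for $\|u\|_{L^3}$ and $\|f\|_{L^{3/2}}$.

**(B)** Suppose that the kernel is not admissible, and let $0<\sigma<1$. Then there is a weak solution of the unforced Euler equations on $\mathbb R\times\mathbb T^d$ with
$$u\in L^\infty_tB^\sigma_{3,\infty}\cap\bigcap_{0<\alpha<\sigma}C^\alpha_{t,x},\qquad D[u]=0,$$
together with a constant $\beta\ne0$ and sequences $\ell_n,\ell_n'\to0$, such that for every $\phi=\phi(t)\in C_c^\infty(\mathbb R)$,
$$\ell_n^{\,1-3\sigma}\langle\Pi_{\ell_n}[u],\phi\rangle\to\beta\int\phi\,dt,\qquad(\ell_n')^{1-3\sigma}\langle\Pi_{\ell_n'}[u],\phi\rangle\to0.\tag{5}$$
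If the kernel is cubic, $u$ can be taken stationary.

For $\sigma=1/3$, part (B) gives an Onsager-critical solution for which $\Pi_\ell[u]$ has no limit. For $\sigma<1/3$, it gives one for which $\Pi_\ell[u]$ is unbounded in distributions. Hence a kernel for which $\Pi_\ell[u]$ merely stays bounded on each Hölder continuous Euler solution already satisfies an exact law.

The theorem is also a dichotomy of rates. On unforced Euler solutions in $L^3_tB^\sigma_{3,\infty}$, a kernel either satisfies a law with error $O(\ell^{2\sigma})$, or attains the trivial bound $\ell^{3\sigma-1}$ on some solution with $D[u]=0$.

### 1.3 Consequences

The admissible kernels can be listed explicitly. For a symmetric matrix $K$, write $K(a,b)=a\cdot Kb$.

**Proposition 2.** A kernel is admissible if and only if
$$F(\cdot,v)\,\mu=v\cdot\nabla_y\big(\psi|v|^2+\Sigma(v,v)\big)\qquad\text{for all }v,\tag{6}$$
where $\psi$ is a finite signed measure on $\mathbb B$, and $\Sigma$ is a symmetric matrix of such measures with $\operatorname{div}\Sigma=0$ in $\mathbb R^d$. In that case $c=4\psi(\mathbb B)$.

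In the laws recalled in §1.1, $\Sigma$ is zero or isotropic. Anisotropic choices of $\Sigma$ give an infinite-dimensional family of further laws. For example, any even $\chi\in C_c^\infty(\mathbb B)$ gives an admissible kernel $(v\cdot\nabla)(v_1\partial_2-v_2\partial_1)^2\chi(y)\,dy$, with $c=0$.

**Corollary 3 (angle averaging is necessary).** Let $E$ be one of the functions in (2), and let $\lambda$ be an even finite signed measure on $\mathbb B\setminus\{0\}$. The kernel $E(y/|y|,v)\,d\lambda(y)$ is admissible if and only if $\lambda$ is rotation invariant.

In particular, for each unit vector $e$ there is a stationary Euler solution $u\in B^{1/3}_{3,\infty}(\mathbb T^d)$ for which $\ell^{-1}\int(e\cdot\delta_{\ell e}u)^3dx$ has no limit as $\ell\to0$.

**Corollary 4 (no finite set of separations suffices).** If a kernel is admissible and $c\ne0$, then $\mu$ is not concentrated on a set of zero $(d-1)$-dimensional Hausdorff measure.

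**Corollary 5 (all laws on a sphere).** Let $dS$ be surface measure on $\mathbb S^{d-1}$. The admissible kernels supported on $\mathbb S^{d-1}$ are exactly those with
$$F(y,v)\,d\mu=(y\cdot v)\big(a|v|^2+b(y\cdot v)^2+\Theta(y\wedge v)\big)\,dS,$$
where $a,b\in\mathbb R$ and $\Theta$ is a quadratic form on $\Lambda^2\mathbb R^d$ satisfying $\sum_i\Theta(y\wedge e_i)=0$ for all $y$.

If $d\le3$, then $\Theta=0$, so the 4/3 and 4/5 laws span all laws on the sphere. If $d\ge4$, there are further laws, with $c=0$. One example is $a=b=0$ and $\Theta(y\wedge v)=(y_1v_2-y_2v_1)(y_3v_4-y_4v_3)$.

**What is new.** By Corollary 3, Theorem 1(A) contains Novack's theorem. It does not require periodicity or continuity in time. The main new points are the extension to all admissible kernels, the converse (B), and the resulting classifications. No novelty is claimed for the exponents in (4) for the classical kernels. Part (B) concerns individual weak solutions and makes no claim about statistical isotropy in physical turbulence.

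## 2. The structure of admissible kernels

**Lemma 6.** If $m(\xi,\cdot)$ is a cubic form for every $\xi$, then the kernel is cubic.

*Proof.* Choose finitely many points $v_j$ and real cubic forms $G_j$ such that $G=\sum_jG(v_j)G_j$ for every cubic form $G$. For each $v$, the measure $\big(F(\cdot,v)-\sum_jF(\cdot,v_j)G_j(v)\big)\mu$ has zero Fourier transform, so it vanishes. Apply this to rational $v$ and use continuity in $v$. ∎

The next lemma and its application are a version, for measures, of the description of the kernel of the tensor ray transform [Sh].

**Lemma 7.** Let $v\neq0$, and let $\lambda$ be a finite signed measure on $\mathbb B$ with $\hat\lambda=0$ on $v^\perp$. Then $\lambda=v\cdot\nabla k$ for a finite signed measure $k$ on $\mathbb B$ with $|k|(\mathbb S^{d-1})=0$.

*Proof.* Define a locally finite measure $k$ by
$$\langle k,\chi\rangle=\int\!\!\int_0^\infty\chi(y+sv)\,ds\,d\lambda(y).$$
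Then $v\cdot\nabla k=\lambda$. The hypothesis says that the projection of $\lambda$ onto $v^\perp$ vanishes, so $\int_0^\infty$ may be replaced by $-\int_{-\infty}^0$. Thus $k$ is supported in $(\mathbb B+\mathbb R_+v)\cap(\mathbb B-\mathbb R_+v)=\mathbb B$. It gives no mass to the sphere because a line meets the sphere at most twice. ∎

**Proof of Proposition 2.** Assume (6). Then
$$m(\xi,v)=i(\xi\cdot v)\big(\hat\psi(\xi)|v|^2+\hat\Sigma(\xi)(v,v)\big),\qquad \hat\Sigma(\xi)\xi=0.$$
The last factor in $m$ is invariant under $v\mapsto R_\xi v$, while $\xi\cdot v$ changes sign. This gives (3), and Lemma 6 shows that the kernel is cubic.

Conversely, let the kernel be admissible and let $\xi\ne0$. By (3), the cubic form $m(\xi,\cdot)$ contains only odd powers of the coordinate along $\xi$. Hence
$$m(\xi,v)=i(\xi\cdot v)\,q_\xi(v,v),\qquad q_\xi\,\xi=\alpha(\xi)\,\xi,\qquad|q_\xi|\le C/|\xi|,$$
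for a symmetric matrix $q_\xi$ and a scalar $\alpha(\xi)$. In particular $m(\cdot,v)$ vanishes on $v^\perp$, including at the origin by continuity.

Lemma 7 gives measures $k_v$ with $v\cdot\nabla k_v=F(\cdot,v)\mu$. Thus $\hat k_v(\xi)=q_\xi(v,v)$ for a.e. $\xi$. The matrix $K_{ij}=\frac12(k_{e_i+e_j}-k_{e_i}-k_{e_j})$ therefore satisfies $\hat K(\xi)=q_\xi$ a.e., and
$$F(\cdot,v)\mu=v\cdot\nabla K(v,v).\tag{7}$$

Define a vector measure $\tau$ by $\tau\cdot v=\frac12\Delta_vF(\cdot,v)\,\mu$. Applying $\frac12\Delta_v$ to the formula for $m$ gives $\hat\tau=i\xi\,(\operatorname{tr}q_\xi+2\alpha)$. By Lemma 7, $\tau_1=\partial_1g$ for a measure $g$ on $\mathbb B$, and $\hat g=\operatorname{tr}q_\xi+2\alpha$ a.e.

Put $\psi=\frac12(g-\operatorname{tr}K)$. Then $\hat\psi=\alpha$ a.e., so
$$\operatorname{div}K=\nabla\psi,\qquad\nabla(\operatorname{tr}K+2\psi)=\tau.\tag{8}$$
Thus (6) holds with $\Sigma=K-\psi I$.

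Finally, in any representation (6), testing $\operatorname{div}\Sigma=0$ against linear functions gives $\Sigma(\mathbb B)=0$. Testing (6) with $v=e_1$ against $y_1$ then gives $c=4\psi(\mathbb B)$. ∎

We record some properties of this $K$ and $\psi$. Neither gives mass to $\mathbb S^{d-1}$. For a normalized cubic kernel, $m$ is odd in $\xi$, so $K$ is even. Also,
$$K(\mathbb B)=\tfrac c4I,\qquad\psi(\mathbb B)=\tfrac c4,\qquad|\hat K(\xi)|\le C\min(1,|\xi|^{-1}).\tag{9}$$

## 3. Proof of Theorem 1(A)

We use the point-splitting method of [DR, Ey, No] with a general matrix kernel, in midpoint variables as in [Hi].

### 3.1 A two-point identity

Put $x=z-y/2$ and $x'=z+y/2$. For any field $g$ write $g^-=g(t,x)$ and $g^+=g(t,x')$, and let $w=u^+-u^-$. Note that $\nabla_x=\frac12\nabla_z-\nabla_y$ and $\nabla_{x'}=\frac12\nabla_z+\nabla_y$.

In distributions, with summation over $k$,
$$\begin{aligned}
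&\partial_t(u_i^-u_j^+)+\operatorname{div}_x(u^-u_i^-u_j^+)+\operatorname{div}_{x'}(u^+u_i^-u_j^+)+\partial_{x_i}(p^-u_j^+)+\partial_{x'_j}(u_i^-p^+)\\
&\qquad=\nu\Delta_z(u_i^-u_j^+)-2\nu(\partial_ku_i)^-(\partial_ku_j)^++f_i^-u_j^++u_i^-f_j^+ .
\end{aligned}\tag{10}$$
To see this, mollify (1) in space. The mollified velocity is locally absolutely continuous in time, so the product rule applies. The integrability assumptions allow the mollification to be removed in each product.

Fix a test function $\phi(t,z)$. For small $y$, a symmetric matrix $K$ and a scalar $\psi$, define
$$\begin{aligned}
J_y(K,\psi)=\iint\Big\{&2K(u^-,u^+)(\partial_t+\nu\Delta)\phi\\
&+\big[K(u^-,u^+)(u^-+u^+)+\tfrac12K(u^-+u^+,w)\,w\big]\cdot\nabla\phi\\
&+(K+\psi I)(p^-u^++p^+u^-,\nabla\phi)\\
&+2\phi\big[K(f^-,u^+)+K(u^-,f^+)\big]\Big\}\,dz\,dt,\\
Z_y(K)=\iint&\phi\,K\big((\partial_ku)^-,(\partial_ku)^+\big)\,dz\,dt .
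\end{aligned}$$
Terms containing $Z$ are omitted when $\nu=0$. Both expressions are linear in $(K,\psi)$. Their coefficients are continuous in $y$, by continuity of translations.

We claim that if $K(y)$ and $\psi(y)$ are smooth, supported near $0$, and satisfy $\operatorname{div}K=\nabla\psi$, then
$$\int\phi\,(w\cdot\nabla K)(w,w)=\int\big[J_y(K(y),\psi(y))-4\nu Z_y(K(y))\big]\,dy.\tag{11}$$
Here and in the rest of this subsection, unmarked integrals are over $(t,z,y)$.

Testing (10) with $\phi(t,z)K_{ij}(y)$ gives
$$\begin{aligned}
-\int\phi\,(w\cdot\nabla K)(u^-,u^+)=\int\Big\{&K(u^-,u^+)\big(\partial_t+\tfrac{u^-+u^+}2\cdot\nabla+\nu\Delta\big)\phi\\
&+\tfrac12K(p^-u^++p^+u^-,\nabla\phi)+\phi\,\nabla\psi\cdot(p^+u^--p^-u^+)\\
&+\phi\big[K(f^-,u^+)+K(u^-,f^+)-2\nu K((\partial_ku)^-,(\partial_ku)^+)\big]\Big\}.
\end{aligned}$$
Incompressibility gives $\int p^-u^+\cdot\nabla_{x'}(\phi\psi)=0$ and $\int p^+u^-\cdot\nabla_x(\phi\psi)=0$. Hence
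$$\int\phi\,\nabla\psi\cdot(p^+u^--p^-u^+)=\tfrac12\int\psi\,(p^+u^-+p^-u^+)\cdot\nabla\phi .$$
The field $w$ is divergence free in $x$ and in $x'$ separately, so in the same way
$$\int\phi\,(w\cdot\nabla K)(u^\pm,u^\pm)=\pm\tfrac12\int K(u^\pm,u^\pm)\,w\cdot\nabla\phi .$$
Now expand
$$(w\cdot\nabla K)(w,w)=(w\cdot\nabla K)(u^+,u^+)+(w\cdot\nabla K)(u^-,u^-)-2(w\cdot\nabla K)(u^-,u^+).$$
Inserting the three preceding identities proves (11).

### 3.2 Convergence

Take the measures $K,\psi$ of §2, push them forward by $y\mapsto\ell y$, mollify them, and apply (11).

The left side of (11) pairs $\nabla K$ with the tensor $\iint\phi\,w_iw_jw_k\,dz\,dt$, which is symmetric and continuous in $y$. It therefore involves only the fully symmetrized gradient of $K$, which is a finite measure by (7). So the mollification can be removed on both sides. We obtain
$$\begin{aligned}
&\frac1\ell\iiint\phi(t,x+\tfrac{\ell y}2)\,F(y,\delta_{\ell y}u(t,x))\,dx\,dt\,d\mu(y)\\
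&\qquad=\int J_{\ell y}(dK(y),d\psi(y))-4\nu\int Z_{\ell y}(dK(y)).
\end{aligned}\tag{12}$$
The left side differs from $\langle\Pi_\ell[u],\phi\rangle$ by $O(\omega_3(u,\ell)^3)$, which tends to zero. By (9) and continuity in $y$, the right side tends to $\frac c4J_0(I,1)-c\nu Z_0(I)$. The definitions give
$$J_0(I,1)=4\langle D[u]+\nu|\nabla u|^2,\phi\rangle,\qquad Z_0(I)=\langle|\nabla u|^2,\phi\rangle .$$
This proves $\Pi_\ell[u]\to cD[u]$.

### 3.3 The estimate (4)

On the torus, (12) holds for periodic $\phi$ and all $\ell\le1$, by a partition of unity. We have
$$\begin{aligned}
2K(u^-,u^+)&=\textstyle\sum_\pm K(u^\pm,u^\pm)-K(w,w),\\
K(u^-,u^+)(u^-+u^+)+\tfrac12K(u^-+u^+,w)w&=\textstyle\sum_\pm K(u^\pm,u^\pm)u^\pm-\tfrac12K(w,w)(u^-+u^+),\\
p^-u^++p^+u^-&=\textstyle\sum_\pm p^\pm u^\pm-(p^+-p^-)w,
\end{aligned}$$
and the force terms split like the pressure terms.

In the sums over $\pm$, move the translation onto the test function. Each derivative $\zeta$ of $\phi$ is then replaced by $\frac12(\zeta(\cdot+y/2)+\zeta(\cdot-y/2))=\zeta+O(|y|^2)$. These sums therefore contribute $J_0+O(|y|^2)$.

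For the remaining terms, use Hölder's inequality and the Calderón–Zygmund bound $\|\delta_hp\|_{L^{3/2}}\le C\|u\|_{L^3}\|\delta_hu\|_{L^3}$. For $|y|\le\ell$ this gives
$$\|J_y-J_0\|\le C\big(\ell^2+\omega_3(u,\ell)^2+\omega_3(u,\ell)\,\omega_{3/2}(f,\ell)\big).$$

In the viscous term of (12), replacing $\phi(t,z)$ by $\phi(t,x)$ costs at most $C\varepsilon\ell$. What remains is $-4\nu\iint\phi\,\partial_ku\cdot T_\ell\partial_ku$, where $T_\ell$ has Fourier multiplier $\hat K(-\ell\xi)$. By (9),
$$\|T_\ell\nabla u\|_{L^2}^2\le\frac C{\ell^2}\int\sum_{\xi\in2\pi\mathbb Z^d}\min(\ell^2|\xi|^2,1)\,|\hat u(t,\xi)|^2\,dt\le\frac C{\ell^2}\,\omega_2(u,\ell)^2 .$$
The last step holds because the mean of $|e^{i\xi\cdot h}-1|^2$ over $|h|\le\ell$ is comparable to $\min(\ell^2|\xi|^2,1)$. The Cauchy–Schwarz inequality and the bound $\omega_3^3\le2\|u\|_{L^3}\,\omega_3^2$ complete the proof of (4). ∎

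## 4. Proof of Theorem 1(B)

We introduce a class of smooth Euler flows depending on two coordinates, called cells. One cell with nonzero flux yields the counterexample (§4.2). We then show that if all cells have zero flux, the kernel is admissible (§§4.3–4.4).

### 4.1 Cells

Let $P\subset\mathbb R^d$ be a two-dimensional subspace, and write $y_P$ for the orthogonal projection of $y$ onto $P$. A **cell** on $P$ is a smooth map $V:\mathbb R\times P\to\mathbb R^d$ such that:

- $V$ is periodic in time and vanishes for $|x|\ge r$, for some $r$;
- $V_P$ is divergence free;
- the scalar vorticity of $V_P$ and the transverse part $V-V_P$ are annihilated by $\partial_t+V_P\cdot\nabla$.

The field $\partial_tV_P+V_P\cdot\nabla V_P$ is then curl free on $P$ and vanishes for $|x|\ge r$. It therefore equals $-\nabla q$ for a smooth, time-periodic $q$ that vanishes for $|x|\ge r$. Thus $V(t,x_P)$ solves the Euler equations in $\mathbb R^d$ with pressure $q(t,x_P)$.

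Translates and rescalings $aV(at/\ell,x/\ell)$ of cells are cells. So are sums of cells with a common period supported in disjoint discs. Constant multiples of stationary cells are stationary cells. We use two kinds of stationary cells:

- *circular vortices* $\nabla^\perp\eta=(-\partial_2\eta,\partial_1\eta)$, with $\eta\in C_c^\infty(P)$ radial;
- *jets* $\theta(x)h$, with $\theta\in C_c^\infty(P)$ and $h\in P^\perp$.

The next lemma carries a cell along an arbitrary trigonometric loop. Moving a compactly supported vortex on a locally constant background is an idea of Crouseilles and Faou [CF]. Locally radial rotating flows are discussed in [EFR]. We identify $P$ with $\mathbb C$.

**Lemma 8.** Let $\gamma:\mathbb R\to P$ be a $2\pi$-periodic trigonometric polynomial, and let $r>0$. There is a $P$-valued cell $W$ with the following properties.

1. $W(t,x)=\dot\gamma(t)$ for $|x-\gamma(t)|\le r$.
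2. If $V$ is a $2\pi$-periodic cell vanishing for $|x|\ge r$, then $W(t,x)+V(t,x-\gamma(t))$ is a $2\pi$-periodic cell.

*Proof.* First let $\gamma(t)=be^{ijt}$, with $b\in\mathbb C$ and $j\in\mathbb Z$. Choose smooth compactly supported functions $\eta_1,\eta_2$ on $[0,\infty)$. We require $\eta_1=1$ on $[0,|b|+r+3]$, $\eta_2=1$ on $[0,r+1]$, and $\eta_2=0$ on $[r+2,\infty)$. Put
$$W=ij\big[x\,\eta_1(|x|)-(x-\gamma)\,\eta_2(|x-\gamma|)\big].$$
This field is divergence free. We check the transport equations for $W+V(t,x-\gamma)$ on three open sets that cover space-time.

- Where $|x-\gamma|<r+1$, the field equals $\dot\gamma+V(t,x-\gamma)$. The equations reduce to those for $V$.
- Where $r<|x-\gamma|<r+3$, it equals $\dot\gamma+ij(x-\gamma)(1-\eta_2(|x-\gamma|))$. Its vorticity is a function of $|x-\gamma|$, and $|x-\gamma|$ is constant along the flow.
- Where $|x-\gamma|>r+2$, it equals the stationary circular vortex $ijx\,\eta_1(|x|)$.

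In general, we induct on the number of terms of $\gamma$. Write $\gamma=\gamma_0+\gamma_1$, where $\gamma_0$ has one term, and let $W_1$ be the field for $(\gamma_1,r)$. Choose $r'$ so that $\{|x|<r'\}$ contains, at all times, both the support of $W_1$ and the disc $\{|x-\gamma_1|\le r\}$. Let $W_0$ be the field for $(\gamma_0,r')$. Then $W=W_0+W_1(t,x-\gamma_0)$ has both properties. ∎

For a continuous compactly supported map $X:P\to\mathbb R^d$, put
$$\Phi(X)=\int_P\int F\big(y,X(x+y_P)-X(x)\big)\,d\mu(y)\,dx .$$
The **flux** $\overline\Phi(V)$ of a cell is the mean of $\Phi(V(t))$ over a period.

### 4.2 A cell with nonzero flux gives a counterexample

**Lemma 9.** If some cell $V$ has $\overline\Phi(V)\ne0$, then a solution with the regularity in Theorem 1(B), with $D[u]=0$ and satisfying (5), exists. It is stationary if $V$ is.

*Proof.* Rotate the plane and the cell together. By dominated convergence, the flux depends continuously on the rotation. We may therefore assume that $P$ is spanned by rational vectors.

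The projection $\Gamma$ of $\mathbb Z^d$ onto $P$ is then a lattice. Let $A$ be its covolume. For $\Gamma$-periodic $g$,
$$\int_{\mathbb T^d}g(x_P)\,dx=A^{-1}\int_{P/\Gamma}g .$$

*Construction.* Suppose that $V$ vanishes for $|x|\ge r$. Set $L=2r+4$ and $\ell_n=2^{-n^2}$. For $n\ge n_0$, with $n_0$ large, choose disjoint squares of side $2^{-n}$ inside one fundamental domain of $\Gamma$. In the $n$th square place $N_n=\lfloor2^{-n}/(L\ell_n)\rfloor^2$ disjoint open subsquares of side $L\ell_n$, with centres $x_{n,j}$. Put
$$\vartheta_n=N_n\ell_n^2\asymp4^{-n},\qquad a_n=\ell_n^\sigma\,\vartheta_n^{-1/3},\qquad U_n(t,x)=a_n\sum_jV\Big(\frac{a_nt}{\ell_n},\frac{x-x_{n,j}}{\ell_n}\Big).$$
Extend $U_n$ periodically, and define $u_n(t,x)=U_n(t,x_P)$ and $u=\sum_nu_n$.

*The equation.* We have $\|u_n\|_{C^\alpha_{t,x}}\le Ca_n\ell_n^{-\alpha}$, which is summable for $\alpha<\sigma$. The pressure of $u_n$ is bounded by $Ca_n^2$. Since the supports are disjoint, the partial sums are smooth Euler solutions. They converge uniformly together with their pressures. Hence $u$ is a weak solution, and the local energy equality passes to the limit. Thus $D[u]=0$.

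*Separation of scales.* We have $\|u_n(t)\|_{L^3}\le C\ell_n^\sigma$ and $\|\nabla u_n(t)\|_{L^3}\le C\ell_n^{\sigma-1}$. Therefore
$$\ell^{-\sigma}\sup_{t,\ |h|\le\ell}\|\delta_hu_k(t)\|_{L^3}\le C\min\big\{(\ell_k/\ell)^\sigma,(\ell/\ell_k)^{1-\sigma}\big\}.\tag{13}$$
Summing geometric series gives three facts.

- The sum of (13) over $k$ is bounded uniformly in $\ell$. So $u\in L^\infty_tB^\sigma_{3,\infty}$.
- At $\ell=\ell_n':=2^{-n}\ell_n$, the sum tends to zero. This gives the second limit in (5).
- At $\ell=\ell_n$, the sum over $k\neq n$ tends to zero.

*The first limit.* For $\epsilon>0$ let
$$\rho(y,\epsilon)=\sup\{|F(y,a+b)-F(y,a)|:|a|=1,\ |b|\le\epsilon\}.$$
By dominated convergence, $\int\rho(y,\epsilon)\,d\mu\to0$ as $\epsilon\to0$. Distinguishing the cases $|b|\le\epsilon|a|$ and $|b|>\epsilon|a|$ gives
$$|F(y,a+b)-F(y,a)|\le\rho(y,\epsilon)|a|^3+C_\epsilon|b|^3 .$$
Apply this with $a=\delta_{\ell_ny}u_n$ and $b=\delta_{\ell_ny}(u-u_n)$. Letting $n\to\infty$ and then $\epsilon\to0$ yields
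$$\ell_n^{1-3\sigma}\sup_t\|\Pi_{\ell_n}[u]-\Pi_{\ell_n}[u_n]\|_{L^1(\mathbb T^d)}\to0 .$$

Different copies of $V$ in $U_n$ are more than $\ell_n$ apart. Since $a_n^3\vartheta_n=\ell_n^{3\sigma}$, a change of variables gives
$$\ell_n^{1-3\sigma}\int_{\mathbb T^d}\Pi_{\ell_n}[u_n]\,dx=A^{-1}\,\Phi\big(V(a_nt/\ell_n)\big).$$
Because $a_n/\ell_n\to\infty$, the right side converges weakly in $t$ to $\beta=\overline\Phi(V)/A\neq0$. ∎

### 4.3 The interaction of two cells

For a function $G$ on $\mathbb R^d$ with $G(0)=0$, write
$$N_G(a,b)=G(b-a)-G(b)-G(-a).$$
This vanishes when $a=0$ or $b=0$. We abbreviate $N_{F(y,\cdot)}$ to $N_y$.

Call $\xi\neq0$ *generic* if $\mu(\xi^\perp)=0$. Since $\mu(\{0\})=0$, Fubini's theorem shows that almost every $\xi$ is generic.

**Lemma 10.** Suppose that all cells have zero flux. Let $\xi$ be generic, let $P$ be a plane containing $\xi$, and put $G=m(\xi,\cdot)$. Then for all $2\pi$-periodic cells $V_1,V_2$ on $P$ and all integers $k\ge0$,
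$$\int_0^{2\pi}\!\!\int_P\int_P\big(\xi\cdot(x-x')\big)^k\,N_G\big(V_1(t,x),V_2(t,x')\big)\,dx\,dx'\,dt=0.\tag{14}$$
If only stationary cells are assumed to have zero flux, then (14) holds for stationary $V_1,V_2$.

*Proof.* Let $X$ and $Y$ have disjoint supports, and let primes denote evaluation at $x+y_P$. Checking cases gives
$$F(y,X'+Y'-X-Y)-F(y,X'-X)-F(y,Y'-Y)=N_y(X,Y')+N_y(Y,X').$$
The normalization of the kernel gives $N_{-y}(b,a)=N_y(a,b)$, so the last two terms have the same integral. Hence
$$\Phi(X+Y)-\Phi(X)-\Phi(Y)=2\iint N_y\big(X(x),Y(x+y_P)\big)\,dx\,d\mu(y).\tag{15}$$

Suppose that $V_1$ and $V_2$ vanish for $|x|\ge r$. For $\epsilon>0$ and $z\in P$ with $|z|>2r\epsilon$, take
$$X=V_1(t/\epsilon,x/\epsilon),\qquad Y=V_2(t/\epsilon,(x-z)/\epsilon).$$
Then $X$, $Y$ and $X+Y$ are cells, and they are stationary if $V_1$ and $V_2$ are. So (15) has zero mean in time.

Multiply by $\chi(z)$, where $\chi\in C_c^\infty(P\setminus\{0\})$, integrate in $z$, and rescale. For all small $\epsilon>0$ we obtain
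$$\int_0^{2\pi}\!\!\iiint\chi\big(y_P+\epsilon(x-x')\big)\,N_y\big(V_1(t,x),V_2(t,x')\big)\,d\mu(y)\,dx\,dx'\,dt=0 .$$
The left side is smooth in $\epsilon$, so its $k$th derivative at $\epsilon=0$ vanishes. This says that the compactly supported distribution
$$\chi\longmapsto\int_0^{2\pi}\!\!\iiint\big[((x-x')\cdot\nabla)^k\chi\big](y_P)\,N_y\big(V_1(t,x),V_2(t,x')\big)\,d\mu\,dx\,dx'\,dt$$
on $P$ is supported at the origin. Its Fourier transform is therefore a polynomial.

Up to the factor $(-i)^k$, that Fourier transform is the left side of (14), viewed as a function $M_k$ of all $\xi\in P$. Since $|M_k(\xi)|\le C|\xi|^k$ on all of $P$, the polynomial $M_k$ is homogeneous of degree $k$. For fixed $\xi$ and every $s>0$ we thus have
$$M_k(\xi)=s^{-k}M_k(s\xi)=\int e^{-is\xi\cdot y}\,b_\xi(y)\,d\mu(y),$$
where $b_\xi$ is bounded and independent of $s$. Average over $0<s<R$ and let $R\to\infty$. Dominated convergence gives $M_k(\xi)=\int_{\xi^\perp}b_\xi\,d\mu$, which vanishes for generic $\xi$. ∎

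### 4.4 Zero flux forces admissibility

**Lemma 11.** If all cells have zero flux, then the kernel is admissible. For a cubic kernel, it suffices that all stationary cells have zero flux.

*Proof.* Fix a generic $\xi$ and choose orthonormal coordinates with $\xi=|\xi|e_1$. The function $G=m(\xi,\cdot)$ is continuous and positively homogeneous of degree three. Let $P$ be any plane containing $e_1$.

*Step 1: certain second differences of $G$ are linear on $P$.* For a stationary cell $V$ on $P$, define
$$\mathcal L_VG(v)=\int_P\big[G(v+V(x))-G(v)\big]\,dx .$$
We claim that for stationary cells $V$ and $V'$, the function $H=\mathcal L_V\mathcal L_{V'}G$ is real-linear on $P$.

Let $\gamma$ be a trigonometric polynomial. Take $W$ from Lemma 8, with $r$ so large that $V$ vanishes for $|x|\ge r$. We use (14) with $k=0$ and $V_1=-V'$. Note that
$$\int_PN_G(-V'(x),b)\,dx=\mathcal L_{V'}G(b)-\mathcal L_{V'}G(0).$$
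Take first $V_2=W+V(\cdot-\gamma)$ and then $V_2=W$, and subtract. Since $W=\dot\gamma$ on the support of $V(\cdot-\gamma)$, the result is
$$\int_0^{2\pi}H(\dot\gamma(t))\,dt=0 .$$

Thus $\int_0^{2\pi}H(g(t))\,dt=0$ for every $P$-valued trigonometric polynomial $g$ of mean zero. By Fejér approximation, the same holds for every step function of mean zero. Choose step functions that take the values $0$, or $v,-v$, or $v,v',-v-v'$, on intervals of equal length. These show that $H$ is additive on $P$. Since $H$ is continuous, it is linear there.

*Step 2: $G$ is a cubic form on $P$.* Let $V_0\ne0$ be a circular vortex. Then $\int V_0=0$ and $\int V_0\otimes V_0=2\kappa I_P$ for some $\kappa>0$. By Taylor's formula, for every $\chi\in C_c^\infty(P)$,
$$s^{-4}\mathcal L_{-sV_0}^2\chi\to\kappa^2\Delta^2\chi\quad\text{in }C_c^\infty(P)\text{ as }s\to0 .$$
The adjoint of $\mathcal L_V$ is $\mathcal L_{-V}$. Hence $s^{-4}\mathcal L_{sV_0}^2(G|_P)\to\kappa^2\Delta^2(G|_P)$ in distributions on $P$.

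By Step 1, the limit is a linear function. Elliptic regularity shows that $G|_P$ is smooth, including at the origin. A smooth function that is positively homogeneous of degree three is a cubic form.

*Step 3: the reflection condition.* This step uses only stationary cells and the fact that $G|_P$ is cubic. Let $e_1,e_2$ be an orthonormal basis of $P$. Write $G(\cdot,\cdot,\cdot)$ for the symmetric trilinear form of $G|_P$, with components $G_{ijk}$. On $P$,
$$N_G(a,b)=3G(a,a,b)-3G(a,b,b).$$
In (14) take $V_1=sV_0$ and $V_2=\nabla^\perp\eta$, with $\eta$ radial, and extract the coefficient of $s^2$. For $k\ge1$,
$$\int(x_1-x_1')^k\,\nabla^\perp\eta(x')\,dx'=k\,e_2\int(x_1-x_1')^{k-1}\eta(x')\,dx'.$$
Letting $\eta$ tend to the Dirac mass gives
$$\int_Px_1^{k-1}\,G(V_0,V_0,e_2)\,dx=0 .$$

In polar coordinates $V_0=a(r)(-\sin\theta,\cos\theta)$, so
$$G(V_0,V_0,e_2)=a(r)^2\big(G_{112}\sin^2\theta-2G_{122}\sin\theta\cos\theta+G_{222}\cos^2\theta\big).$$
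The cases $k=1$ and $k=3$ give
$$G_{112}+G_{222}=0,\qquad G_{112}+3G_{222}=0 .$$
Hence $G_{112}=G_{222}=0$.

Since $P\ni e_1$ was arbitrary, we conclude that
$$G(se_1+z)=G(e_1)s^3+s\,Q(z)\qquad(s\in\mathbb R,\ z\in e_1^\perp),\tag{16}$$
where $Q(z)=G(e_1+z)-G(e_1)$ is continuous and satisfies $Q(tz)=t^2Q(z)$ for all real $t$. In particular, (3) holds at $\xi$.

*Step 4: $Q$ is a quadratic form.* This is immediate for $d=2$, so let $d\ge3$. Take a unit vector $e\perp e_1$, put $P=\operatorname{span}(e_1,e)$, and let $h,h'\in P^\perp$.

Apply Step 1 to the jets $\theta h$ and $\theta h'$, and let $\theta$ converge boundedly to the indicator function of a disc of unit area. It follows that $\delta_h\delta_{h'}G$ is linear on $P$, where the increments are now taken in $v$. By (16), its value at $se_1+te$ is $s\,(\delta_h\delta_{h'}Q)(te)$. So $(\delta_h\delta_{h'}Q)(te)$ is independent of $t$.

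Subtract the cases $h'=h_0+h$ and $h'=h_0$. This shows that $(\delta_h^2Q)(te+h_0)$ is independent of $t$ for every $h_0\in P^\perp$. Replace $h$ by $\epsilon h$, divide by $\epsilon^2$, and let $\epsilon\to0$. In distributions on $e_1^\perp$ we obtain
$$\partial_e\partial_h^2Q=0\qquad\text{for all }e,h\in e_1^\perp\text{ with }e\perp h .$$

If $e$ and $h$ are orthonormal, then $e+h\perp e-h$, and so
$$0=\partial_{e+h}\partial_{e-h}^2Q=\partial_e^3Q+\partial_h^3Q .$$
Replacing $h$ by $-h$ and adding gives $\partial_e^3Q=0$ for every $e\in e_1^\perp$. By polarization, all third derivatives of $Q$ vanish. By homogeneity, $Q$ is a quadratic form.

*Conclusion.* For every generic $\xi$, the function $m(\xi,\cdot)$ is a cubic form satisfying (3). Generic vectors are dense and $m$ is continuous in $\xi$. So $m(\xi,\cdot)$ is cubic for all $\xi$, and (3) holds for all $\xi\neq0$. By Lemma 6, the kernel is admissible. If the kernel is cubic from the start, Step 3 alone gives (3). ∎

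By Lemma 11, a non-admissible kernel has a cell with nonzero flux, and the cell can be taken stationary if the kernel is cubic. Lemma 9 now proves Theorem 1(B). ∎

## 5. Proofs of the corollaries

**Proof of Corollary 3.** Suppose that $\lambda$ is rotation invariant. Since $d\ge2$, it is then invariant under all orthogonal maps $R$, and so $m(R\xi,Rv)=m(\xi,v)$. Taking $R=R_\xi$ and using that $m$ is odd in $\xi$ gives (3).

Conversely, suppose that the kernel is admissible, and write $n=y/|y|$. For the three functions in (2), $\frac12\Delta_vE(n,v)$ equals $n\cdot v$ multiplied by $d+2$, $3$ and $d-1$ respectively. By (8), $n\lambda=\nabla g$ for some measure $g$. Then $(y_i\partial_j-y_j\partial_i)g=0$ for all $i,j$, so $g$ is rotation invariant. Hence so is $\lambda=n\cdot\nabla g$.

For the last assertion, apply Theorem 1(B) with $\sigma=1/3$ and with $\lambda$ the average of the Dirac masses at $\pm e$. ∎

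**Proof of Corollary 4.** By (9), the compactly supported measure $g=\operatorname{tr}K+2\psi$ has total mass $(d+2)c/4\ne0$. So $\nabla g\neq0$. By (8), $\nabla g$ is a finite measure that is absolutely continuous with respect to $\mu$. Thus $g\in BV(\mathbb R^d)$. The gradient of a $BV$ function gives no mass to $\mathcal H^{d-1}$-null sets [AFP, Lemma 3.76]. Hence $\mu$ cannot be concentrated on such a set. ∎

**Proof of Corollary 5.** We use the classical description of Killing tensors in flat space [Th]. If a smooth symmetric matrix field on a ball satisfies $v\cdot\nabla K(v,v)=0$ for all $v$, then $K(y)(v,v)$ is a linear combination of products of two of the functions $v_i$ and $y_iv_j-y_jv_i$. This space is finite dimensional, so the description extends to distributional solutions by mollification.

Let the kernel be admissible and supported on the sphere. By (7), the measure $K$ of §2 satisfies the Killing equation in the open ball. It is even and gives no mass to the sphere. Therefore
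$$K=(A+K_\Theta(y))\mathbf 1_{\mathbb B},\qquad K_\Theta(y)(v,v)=\Theta(y\wedge v),\tag{17}$$
for a constant symmetric matrix $A$ and a quadratic form $\Theta$ on $\Lambda^2\mathbb R^d$.

Consider any field of the form (17), and put $\rho(y)=\operatorname{tr}K_\Theta(y)=\sum_i\Theta(y\wedge e_i)$. We have $K_\Theta(y)y=0$. Applying $\Delta_v$ to the Killing equation gives $\operatorname{div}K_\Theta=-\frac12\nabla\rho$. Consequently
$$\begin{aligned}
\operatorname{div}K+\tfrac12\nabla(\rho\mathbf 1_{\mathbb B})&=-\big(Ay+\tfrac12\rho(y)y\big)\,dS,\\
v\cdot\nabla K(v,v)&=-(y\cdot v)\big(A(v,v)+\Theta(y\wedge v)\big)\,dS .
\end{aligned}\tag{18}$$

By (8) and (18), $\psi+\frac12\rho\mathbf 1_{\mathbb B}$ has zero gradient in the open ball. It gives no mass to the sphere, so it equals $\kappa\mathbf 1_{\mathbb B}$ for a constant $\kappa$. Thus
$$Ay+\tfrac12\rho(y)y=\kappa y\qquad\text{for }|y|=1 .$$
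Every unit vector is then an eigenvector of $A$. So $A$ is a multiple of $I$, and $\rho$ is constant on the sphere.

Conversely, if $A$ is a multiple of $I$ and $\rho$ is constant on the sphere, then (18) shows that $\operatorname{div}K$ is the gradient of a measure on $\mathbb B$. The kernel is then admissible by Proposition 2.

On the sphere, the form $|y\wedge v|^2=|v|^2-(y\cdot v)^2$ has $\rho=d-1$. Subtracting a multiple of it from $\Theta$ makes $\rho=0$, and (18) gives the stated formula. When $A=0$ and $\rho=0$, we have $\operatorname{div}K=0$, so $c=0$.

It remains to decide when $\rho=0$ has nonzero solutions $\Theta$.

- For $d=2$, $\Theta$ is a multiple of $|\cdot|^2$, so $\rho=0$ forces $\Theta=0$.
- For $d=3$, identify $y\wedge v$ with $y\times v$. Then $\rho(y)=|y|^2\operatorname{tr}\Theta-\Theta(y)$. So $\rho=0$ gives $\Theta=(\operatorname{tr}\Theta)I$, and taking traces gives $\Theta=0$.
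- For $d\ge4$, the form $(y_1v_2-y_2v_1)(y_3v_4-y_4v_3)$ is nonzero and harmonic in $v$. It therefore has $\rho=0$. ∎
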